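\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:transitivity}}
\newtheorem*{thmB}{Theorem \ref{thm:KP}}
\newtheorem*{corC}{Corollary \ref{cor:square}}
\newtheorem*{thmD}{Theorem \ref{thm:counterexample}}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}
\def\tp{\operatorname{tp}}
\def\L{\mathcal{L}}
\def\M{\mathbb{M}}
\def\treo{\omega^{<\omega}}
\def\tri{\trianglelefteq}
\def\lex{<_{lex}}
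\def\coc{{}^{\frown}}
\def\la{\langle}
\def\ra{\rangle}
\def\bb{\mathbf{b}}

\title[Transitivity and a Kim--Pillay Theorem]{Transitivity and a Kim--Pillay Theorem\\ for a Class of NATP Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that Kim-independence is left transitive over models in every theory without the fan tree property (FTP), a tree property introduced here. The class of NFTP theories lies inside NATP. It contains all NTP$_2$ theories, all NSOP$_1$ theories, and the theory of parametrized dense linear orders.

We also prove a Kim--Pillay theorem for this class. Namely, a theory is NFTP if and only if it has an independence relation over models satisfying a short list of axioms common to NTP$_2$ and NSOP$_1$, and such a relation must be Kim-independence. Adding base monotonicity to the list characterizes NTP$_2$, and adding symmetry characterizes NSOP$_1$.

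In the last section, we construct an $\omega$-categorical theory without the comb tree property in which Kim-independence is not left transitive. Thus transitivity follows neither from NATP nor from the form of Kim's lemma that characterizes NCTP.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The theory of forking in simple theories has been extended in two directions: to forking in NTP$_2$ theories \cite{CK12,BYC14}, and to Kim-forking in NSOP$_1$ theories \cite{KR20,KR21}. In NTP$_2$ theories, forking and Kim-forking agree over models. So both extensions describe the same relation, Kim-independence $\ind^K$, and one would like a single theory of this relation that covers both cases.

Three classes have been proposed for this purpose. They are defined by omitting the antichain tree property \cite{AK24}, the comb tree property \cite{Mut22,Han23}, and the bizarre tree property \cite{KrR24}, and they satisfy NBTP $\subseteq$ NCTP $\subseteq$ NATP. The work on independence in these classes has centered on Kim's lemma.

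\begin{itemize}
\item[\cite{KL22}] In NATP theories, Kim-dividing over a model is witnessed by some coheir, and every type over a model extends to a strict coheir.
\item[\cite{Mut22}] In NCTP theories, canonical coheirs witness coheir-dividing. Together with \cite{KL22}, this shows that Kim-forking equals Kim-dividing.
\item[\cite{Han23}] A theory is NCTP if and only if all heir-coheirs witness coheir-dividing.
\item[\cite{KrR24}] In NBTP theories, all Kim-strict invariant types witness Kim-dividing.
\end{itemize}
An abstract framework for statements of this kind is developed in \cite{MG25}.

A calculus of independence also needs a rule for changing the base. Base monotonicity fails in non-simple NSOP$_1$ theories and symmetry fails in non-simple NTP$_2$ theories, but the two classes do share {\it left transitivity}:
\begin{itemize}
\item[{[$\ast$]}] If $M\prec N$, $N\ind^K_Mb$ and $a\ind^K_Nb$, then $aN\ind^K_Mb$.
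\end{itemize}
The reasons are quite different in the two cases. In NTP$_2$ theories, [$\ast$] is a general property of forking. In NSOP$_1$ theories, it is the main theorem of Kaplan and Ramsey \cite{KR21}, and its proof relies on symmetry and the independence theorem.

A related problem is to extend the theorem of Kim and Pillay \cite{KP97}, which characterizes both simplicity and forking by axioms. This was done for NSOP$_1$ in \cite{CR16,KR20,KR21}. For NATP, Kim and Lee gave axioms on a pre-independence relation that suffice for the existence of witnesses of Kim-dividing \cite[Proposition 4.8]{KL22}. To our knowledge, neither [$\ast$] nor a Kim--Pillay theorem was known for any class containing both NTP$_2$ and NSOP$_1$. We obtain both, and we show that NATP and NCTP are too large for them.

\subsection{Overview}
We say a theory is {\it NFTP} if, for every formula $\varphi(x,y)$ and every strongly indiscernible tree $(b_\eta)_{\eta\in\treo}$,
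\[
\{\varphi(x,b_{\la i\ra})\}_{i<\omega}\text{ is consistent}\ \Longrightarrow\ \{\varphi(x,b_\eta)\}_{\eta\in\treo}\text{ is consistent}.
\]
Every NFTP theory is NCTP. Our first main result is the following.

\begin{thmA}
Suppose that $T$ is NFTP, $M\prec N$, and $N\ind^K_Mb$.
\begin{itemize}
\item[(i)] For $\varphi(x,y)\in\L(M)$, the formula $\varphi(x,b)$ Kim-divides over $M$ if and only if it Kim-divides over $N$.
\item[(ii)] If $a\ind^K_Nb$, then $aN\ind^K_Mb$.
\end{itemize}
\end{thmA}

The second shows that NFTP is exactly the class in which the common part of the two theories of independence holds. The axioms are given in Definitions \ref{def:properties} and \ref{def:strict}.

\begin{thmB}
The following are equivalent.
\begin{itemize}
\item[(i)] $T$ is NFTP.
\item[(ii)] $T$ is NCTP, and $\ind^K$ satisfies the chain condition and left transitivity.
\item[(iii)] There is a pre-independence relation $\ind$ which is weaker than $\ind^u$ and satisfies monotonicity, the chain condition, left transitivity, strict existence, and bounded weight.
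\end{itemize}
Moreover, any relation as in (iii) is equal to $\ind^K$ over models.
\end{thmB}

Each of the two classical cases is recovered by one further axiom.

\begin{corC}
All NTP$_2$ theories and all NSOP$_1$ theories are NFTP. A theory is NTP$_2$ if and only if it has a relation as in Theorem \ref{thm:KP}(iii) satisfying base monotonicity, and it is NSOP$_1$ if and only if it has such a relation satisfying symmetry.
\end{corC}

The inclusion of NSOP$_1$ in NFTP is deduced from \cite{KR21}, so we do not give a new proof of that theorem. The class also contains theories that are neither NTP$_2$ nor NSOP$_1$, since it is closed under parametrization (Proposition \ref{prop:pfc}). On the other hand, [$\ast$] fails in the larger classes NCTP and NATP.

\begin{thmD}
There is an $\omega$-categorical NCTP theory with models $M\prec N$ and tuples $a,b$ such that $N\ind^u_Mb$ and $a\ind^K_Nb$, but $\tp(a/Mb)$ Kim-divides over $M$.
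\end{thmD}

The trees in Section 3 are built from the top down, by copying the tree already constructed and adding a new root, as in \cite{KR20,Mut22,KL22}. The new point in Theorem \ref{thm:transitivity} is that the copies are made independent over $N$, while the root is chosen independent over $M$. After each step, the whole tree must be moved over $M$ to make $N$ independent from it again. This destroys independence over $N$, but it preserves the consistency of fans, which is all that FTP asks for.

\section{Preliminary}
Throughout, $T$ is a complete $\L$-theory with monster model $\M$, and $M,N$ are small models. Tuples of parameters are small but may be infinite.

\subsection{Tree properties}

\begin{nota}
We write $n^{\le h}$ for the set of sequences in $\treo$ of length at most $h$ with entries less than $n$. The tree order, the meet, and the strict lexicographic order are denoted by $\tri$, $\wedge$, and $\lex$. A node comes before its proper extensions in $\lex$.
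\begin{itemize}
\item[(i)] The {\it cones at $\nu$} are the sets $\{\eta:\nu\coc\la i\ra\tri\eta\}$.
\item[(ii)] A {\it chain} is a set of pairwise comparable nodes, and an {\it antichain} is a set of pairwise incomparable nodes.
\item[(iii)] A {\it fan} is either a single node, or a finite set of nodes lying in distinct cones at some node.
\item[(iv)] An antichain $\eta_0\lex\cdots\lex\eta_n$ is a {\it descending comb} if $\eta_i\wedge\eta_k=\eta_j\wedge\eta_k$ whenever $i<j<k$.
\end{itemize}
Given parameters $(b_\eta)_\eta$ and a set of indices $X$, we say $\varphi(x,y)$ is {\it consistent on $X$} if $\{\varphi(x,b_\eta)\}_{\eta\in X}$ is consistent.
\end{nota}

\begin{dfn}\cite{AK24}\cite{Mut22}\cite{Han23}
\begin{itemize}
\item[(i)] $T$ has the {\it antichain tree property} (ATP) if there are $\varphi(x,y)$ and $(b_\eta)_{\eta\in2^{<\omega}}$ such that $\varphi$ is consistent on every antichain and inconsistent on every chain of size $2$.
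\item[(ii)] $T$ has the {\it comb tree property} (CTP) if there are $\varphi(x,y)$, $(b_\eta)_{\eta\in2^{<\omega}}$ and $k<\omega$ such that $\varphi$ is consistent on every descending comb and inconsistent on every chain of size $k$.
\end{itemize}
\end{dfn}

CTP is called $\omega$-DCTP$_2$ in \cite{KL22}. The class of NCTP theories is contained in NATP and contains NTP$_2$ and NSOP$_1$ \cite[Remark 5.7]{KL22}.

\subsection{Tree indiscernibility and modeling property}

\begin{dfn}
We write $\bar\eta\sim_0\bar\nu$ if $\bar\eta$ and $\bar\nu$ have the same quantifier-free type in the language $\{\tri,\lex,\wedge\}$. In this case the set of entries of $\bar\nu$ is a {\it copy} of the set of entries of $\bar\eta$. A tree $(b_\eta)_{\eta\in\treo}$ is {\it strongly indiscernible over $A$} if $\bar\eta\sim_0\bar\nu$ implies $b_{\bar\eta}\equiv_Ab_{\bar\nu}$.
\end{dfn}

\begin{fact}\cite[Theorem 16]{TT12}\label{fact:modeling}
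For any $(a_\eta)_{\eta\in\treo}$ and $A$, there is a tree $(b_\eta)_{\eta\in\treo}$, strongly indiscernible over $A$, such that every $\L(A)$-formula true of $b_{\bar\eta}$ is true of $a_{\bar\nu}$ for some $\bar\nu\sim_0\bar\eta$.
\end{fact}

\subsection{Pre-independence relations, invariant types, and forking}

\begin{dfn}\label{def:properties}
By a {\it pre-independence relation} we mean an automorphism-invariant relation $a\ind_Mb$ between small sets, where the base $M$ is a model. We use the following properties.
\begin{itemize}
\item[(i)] Monotonicity: If $aa'\ind_Mbb'$, then $a\ind_Mb$.
\item[(ii)] Left (right) extension: If $a\ind_Mb$, then for every $c$ there is $c'\equiv_{Ma}c$ with $ac'\ind_Mb$ (there is $c'\equiv_{Mb}c$ with $a\ind_Mbc'$).
\item[(iii)] Full existence: For all $a,b$, there is $b'\equiv_Mb$ with $a\ind_Mb'$.
\item[(iv)] Chain condition: If $a\ind_Mb$ and $(b_i)_{i<\omega}$ is a coheir Morley sequence in $\tp(b/M)$, then there is $(b'_i)_{i<\omega}\equiv_M(b_i)_{i<\omega}$ such that $a\ind_M(b'_i)_{i<\omega}$ and $b'_i\equiv_{Ma}b$ for all $i$.
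\item[(v)] Left transitivity: If $M\prec N$, $N\ind_Mb$ and $a\ind_Nb$, then $aN\ind_Mb$.
\item[(vi)] Base monotonicity: If $M\prec N$ and $a\ind_MNb$, then $a\ind_Nb$.
\item[(vii)] Symmetry: If $a\ind_Mb$, then $b\ind_Ma$.
\end{itemize}
\end{dfn}

\begin{dfn}
Let $p\supseteq\tp(b/M)$ be a global $M$-invariant type. It is a {\it coheir} over $M$ if it is finitely satisfiable in $M$. A {\it Morley sequence in $p$} is a sequence with $b_i\models p|_{Mb_{<i}}$.
\begin{itemize}
\item[(i)] $\varphi(x,b)$ {\it divides along $p$} if $\{\varphi(x,b_i)\}_{i<\omega}$ is inconsistent for such a sequence. It {\it Kim-divides} ({\it coheir-divides}) over $M$ if it divides along some $M$-invariant type (some coheir over $M$). It {\it Kim-forks} if it implies a finite disjunction of Kim-dividing formulas.
\item[(ii)] We write $a\ind^u_Mb$, $a\ind^f_Mb$, $a\ind^K_Mb$ if $\tp(a/Mb)$ is finitely satisfiable in $M$, does not fork over $M$, does not Kim-fork over $M$, respectively.
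\item[(iii)] $p$ is {\it $\ind$-strict} if $C\ind_Mb'$ whenever $b'\models p|_{MC}$. An {\it heir-coheir} is an $\ind^u$-strict coheir.
\end{itemize}
\end{dfn}

Recall that $\ind^u$ implies $\ind^f$, which implies $\ind^K$. All three satisfy monotonicity and right extension, and $\ind^u$ satisfies left extension. In any theory, $\ind^f$ satisfies left transitivity and base monotonicity.

\begin{fact}\label{fact:NCTP}
\
\begin{itemize}
\item[(i)] \cite[Theorem 4.9]{Mut22}\cite[Theorem 3.10, Remark 5.10]{KL22} If $T$ is NCTP, then Kim-forking, Kim-dividing and coheir-dividing are equivalent over models.
\item[(ii)] \cite[Corollary 3.17]{KL22} If $T$ is NATP, then every type over a model extends to an $\ind^K$-strict coheir.
\item[(iii)] \cite[Theorem 1.8]{Han23} $T$ is NCTP if and only if every formula $\varphi(x,b)$ that coheir-divides over a model $M$ divides along every heir-coheir over $M$ extending $\tp(b/M)$.
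\end{itemize}
\end{fact}

By (i), Kim-dividing in an NCTP theory is not affected by dummy parameters. Moreover, a partial type over $Mb$ which implies no Kim-dividing formula has a realization $a$ with $a\ind^K_Mb$. We use these remarks without further mention.

\begin{fact}\cite[Proposition 3.1]{Mut22}\label{fact:CK}
In every theory there is a pre-independence relation $\ind^{\rm CK}$ satisfying monotonicity, full existence and the chain condition, such that $a\ind^{\rm CK}_Mb$ implies $b\ind^u_Ma$.
\end{fact}

\begin{fact}\label{fact:classical}
\
\begin{itemize}
\item[(i)] \cite{CK12}\cite{BYC14} If $T$ is NTP$_2$, then forking, dividing and Kim-dividing are equivalent over models, and $\ind^f$ satisfies the chain condition.
\item[(ii)] \cite{CK12}\cite{Che14} $T$ is NTP$_2$ if and only if every formula $\varphi(x,b)$ that divides over a model $M$ divides along every $\ind^f$-strict $M$-invariant type extending $\tp(b/M)$.
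\item[(iii)] \cite{KR20}\cite{KR21} $T$ is NSOP$_1$ if and only if $\ind^K$ is symmetric. In this case $\ind^K$ satisfies the chain condition, and for $M\prec N$, $b\ind^K_MN$ and $b\ind^K_Na$ imply $b\ind^K_MNa$.
\end{itemize}
\end{fact}

\section{Kim-dividing and transitivity in NFTP theories}

The goal of this section is Theorem \ref{thm:transitivity}. We begin with the new tree property and its finite form.

\begin{dfn}
$T$ has the {\it fan tree property} (FTP) if there are a formula $\varphi(x,y)$ and a strongly indiscernible tree $(b_\eta)_{\eta\in\treo}$ such that $\{\varphi(x,b_{\la i\ra})\}_{i<\omega}$ is consistent but $\{\varphi(x,b_\eta)\}_{\eta\in\treo}$ is inconsistent. Otherwise $T$ is NFTP.
\end{dfn}

\begin{rmk}
By strong indiscernibility, the first condition says that $\varphi$ is consistent on every fan. Fans occur as the inconsistent sets in the weak $k$-TP$_1$ of Kim and Kim \cite{KK11}, and we take their name from \cite{KRS24}. NFTP is an analogue for trees of a property of NTP$_2$ theories: if a formula is consistent on the first column of a strongly indiscernible array, then it is consistent on the whole array \cite[Section 1]{BYC14}.
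\end{rmk}

\begin{lem}\label{lem:finite}
Suppose that $T$ is NFTP. Let $\varphi(x,y)$ be a formula, possibly with parameters, and let $H\subseteq\treo$ be finite. Then there is $n\geq1$ such that if $\varphi$ is consistent on every fan of a tree $(b_\eta)_{\eta\in n^{\le n}}$, then it is consistent on some copy of $H$ in that tree.
\end{lem}
\begin{proof}
Add the parameters of $\varphi$ to each $b_\eta$ and discard unused coordinates, so that $\varphi\in\L$ and $y$ is finite. If no $n$ works, compactness gives a tree indexed by $\treo$ in which $\varphi$ is consistent on every fan and inconsistent on every copy of $H$. Both conditions pass to the strongly indiscernible tree given by Fact \ref{fact:modeling}, and that tree witnesses FTP.
\end{proof}

\begin{prop}\label{prop:NCTP}
Every NFTP theory is NCTP.
\end{prop}
\begin{proof}
As in \cite[Remark 5.6]{KL22}, define $f:\treo\to2^{<\omega}$ by $f(\emptyset)=\emptyset$ and $f(\nu\coc\la i\ra)=f(\nu)\coc\la0\ra^i\coc\la1\ra$. It maps fans to descending combs, and chains of size $k$ to chains of size $k$. So if $(b_\eta)_\eta$ witnesses CTP, then $(b_{f(\eta)})_\eta$ contradicts Lemma \ref{lem:finite} for a chain $H$ of size $k$.
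\end{proof}

To keep our inductions going, we need to know that independent types can be realized over every node of the tree built so far. The next notion keeps track of this.

\begin{dfn}
Let $p\in S(M)$ and $*\in\{u,K\}$. The class of {\it $*$-configurations in $p$} is the smallest class of finite sequences of realizations of $p$ such that:
\begin{itemize}
\item[(i)] it contains all sequences with one term;
\item[(ii)] it is closed under subsequences, reordering, and conjugation over $M$;
\item[(iii)] if it contains $U$, $U'\equiv_MU$, and $U'\ind^*_MU$, then it contains $UU'$.
\end{itemize}
\end{dfn}

\begin{lem}\label{lem:closure}
Let $U$ be a $*$-configuration, and let $V$ be conjugate over $M$ to a subsequence of $U$. If $V\ind^u_MU$ or $U\ind^*_MV$, then $UV$ is a $*$-configuration.
\end{lem}
\begin{proof}
Extend $V$ to a sequence $U'\equiv_MU$. In the first case, left extension for $\ind^u$ lets us assume $U'\ind^u_MU$. In the second, right extension for $\ind^*$ lets us assume $U\ind^*_MU'$. In both cases $UU'$ is a $*$-configuration.
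\end{proof}

\begin{lem}\label{lem:spread}
Let $T$ be any theory, and let $\ind$ satisfy monotonicity and the chain condition. If $a\ind_Mb$ and $U$ is a $u$-configuration in $\tp(b/M)$, then there is $U'\equiv_MU$ such that $a\ind_MU'$ and every term of $U'$ realizes $\tp(b/Ma)$.
\end{lem}
\begin{proof}
We use induction on the construction of $U$. Only clause (iii) needs an argument. Suppose $U_1\equiv_MU_0$ and $U_1\ind^u_MU_0$, and let $U_0'$ be given by the induction hypothesis for $U_0$. The pair $(U_0,U_1)$ begins a coheir Morley sequence in $\tp(U_0'/M)$. Apply the chain condition to this sequence and $a\ind_MU_0'$, and keep the first two terms.
\end{proof}

\begin{dfn}\cite{Mut22}
A global type $p$ is a {\it canonical coheir} over $M$ if $\M\ind^{\rm CK}_M\hat b$ for a realization $\hat b$ of $p$ in a larger monster model.
\end{dfn}

\begin{rmk}\label{rmk:canonical}
By Fact \ref{fact:CK}, canonical coheirs are coheirs, every type over $M$ extends to one, and the restriction of one to a subtuple of its variables is again canonical. If $p$ is canonical and $U$ is a $u$-configuration in $p|_M$, then there is a canonical coheir $Q\supseteq\tp(U/M)$ whose restriction to each term is $p$. To see this, apply Lemma \ref{lem:spread} to $\M\ind^{\rm CK}_M\hat b$ in the larger monster model, and put $Q=\tp(U'/\M)$.
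\end{rmk}

For the rest of this section, $T$ is NFTP. By Proposition \ref{prop:NCTP}, Fact \ref{fact:NCTP}(i) applies.

\begin{nota}
A {\it transversal} of $V_0,\dots,V_{n-1}$ is a sequence consisting of one term from each $V_i$. If the $V_i$ are trees indexed by $n^{\le h}$ and $e$ is a tuple, then $[e;V_0,\dots,V_{n-1}]$ is the tree indexed by $n^{\le h+1}$ with root $e$ and cones $V_0,\dots,V_{n-1}$. A fan of this tree is the root, a fan of some $V_i$, or a part of a transversal.

For a coheir $q$ over $M$, we say a tree $(b_\eta)_\eta$ is {\it $q$-chained} if $b_\eta\models q|_{Mb_{\rhd\eta}}$ for all $\eta$. Then each chain, read from the longest node to the shortest, is a Morley sequence in $q$.
\end{nota}

\begin{lem}\label{lem:transversal}
Suppose $\varphi(x,b)$ Kim-divides over $M$, and let $*\in\{u,K\}$. Then there are $n\geq1$ and a $*$-configuration $U$ in $\tp(b/M)$ with the following property: if $V_i\equiv_MU$ for $i<n$ and $V_0\cdots V_{n-1}$ is a $*$-configuration, then $\varphi$ is inconsistent on some transversal of $V_0,\dots,V_{n-1}$.
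\end{lem}
\begin{proof}
Choose a coheir $q\supseteq\tp(b/M)$ and $k$ such that $\varphi$ is inconsistent on Morley sequences in $q$ of length $k$. Let $n$ be given by Lemma \ref{lem:finite} for $\varphi$ and a chain of size $k$. Suppose no $U$ has the property. Taking $U=(b)$, we see that $\varphi(x,b)$ is consistent.

We construct trees $U_h$ indexed by $n^{\le h}$ such that $U_h$ is a $q$-chained $*$-configuration and $\varphi$ is consistent on all its fans. Let $U_0=(b)$. Given $U_h$, our assumption gives $V_i\equiv_MU_h$ such that $V_0\cdots V_{n-1}$ is a $*$-configuration and $\varphi$ is consistent on all transversals. Take $e\models q|_{MV_{<n}}$ and put $U_{h+1}=[e;V_0,\dots,V_{n-1}]$. It is a $*$-configuration by Lemma \ref{lem:closure}, and the other two conditions are immediate.

In $U_n$, the formula $\varphi$ is consistent on all fans and inconsistent on all chains of size $k$. This contradicts the choice of $n$.
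\end{proof}

The first application is a variant of \cite[Theorem 4.9]{Mut22} in which the canonical coheir may change along the sequence.

\begin{lem}\label{lem:mixed}
Suppose $\varphi(x,b)$ Kim-divides over $M$. Then there is $n$ such that $\{\varphi(x,b_i)\}_{i<n}$ is inconsistent whenever $b_i\models p_i|_{Mb_{<i}}$ for canonical coheirs $p_i\supseteq\tp(b/M)$.
\end{lem}
\begin{proof}
Take $n$ and $U$ from Lemma \ref{lem:transversal} with $*=u$. By Remark \ref{rmk:canonical}, there are canonical coheirs $Q_i\supseteq\tp(U/M)$ whose restriction to each term is $p_i$. Choose $V_i\models Q_i|_{MV_{<i}}$. Then $V_0\cdots V_{n-1}$ is a $u$-configuration by Lemma \ref{lem:closure}, so $\varphi$ is inconsistent on some transversal. By invariance of the $p_i$, every transversal has the same type over $M$ as $(b_i)_{i<n}$.
\end{proof}

We say a tree indexed by $m^{\le h}$ is {\it canonical} if, at each node of length less than $h$, its $m$ cones form a Morley sequence in some canonical coheir over $M$. This property is preserved by conjugation over $M$.

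\begin{lem}\label{lem:canonical tree}
Let $\varphi(x,y)\in\L(M)$ and $r\geq1$, and suppose $\theta(x,d)$ Kim-divides over $M$. Then there is $m$ such that no canonical tree $(e_\eta)_{\eta\in m^{\le m}}$ satisfies both of the following.
\begin{itemize}
\item[(i)] $\varphi$ is consistent on every fan.
\item[(ii)] For every chain $X$ of size $r$, there is a tuple $d'\equiv_Md$ of coordinates of $(e_\eta)_{\eta\in X}$ such that $\{\varphi(x,e_\eta)\}_{\eta\in X}\vdash\theta(x,d')$.
\end{itemize}
\end{lem}
\begin{proof}
Let $n$ be given by Lemma \ref{lem:mixed} for $\theta(x,d)$. Let $H=\{\la i\ra\coc\la0\ra^j:i<n,\ j<r\}$, and let $m$ be given by Lemma \ref{lem:finite} for $\varphi$ and $H$. If a canonical tree satisfies (i), then $\varphi$ is consistent on a copy of $H$. Such a copy is a union of $n$ chains of size $r$ lying in distinct cones at one node. If (ii) also holds, these chains give tuples $d_0,\dots,d_{n-1}$, listed in the order of the cones, such that $\{\theta(x,d_i)\}_{i<n}$ is consistent. By Remark \ref{rmk:canonical}, each $d_i$ realizes a canonical coheir extending $\tp(d/M)$ over $Md_{<i}$. This contradicts the choice of $n$.
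\end{proof}

\begin{prop}\label{prop:chain}
$\ind^K$ satisfies the chain condition.
\end{prop}
\begin{proof}
Let $a\ind^K_Mb$, and let $(b_i)_{i<\omega}$ be a Morley sequence in a coheir $q\supseteq\tp(b/M)$. It is enough to show that for every $\varphi(x,b)\in\tp(a/Mb)$ and $r\geq1$, the formula $\theta(x,b_{<r})=\bigwedge_{j<r}\varphi(x,b_j)$ does not Kim-divide over $M$. For then there is $a'\ind^K_M(b_i)_{i<\omega}$ with $a'b_i\equiv_Mab$ for all $i$, and we can move $a'$ to $a$ over $M$.

Suppose $\theta(x,b_{<r})$ Kim-divides, and take $m$ from Lemma \ref{lem:canonical tree}. Fix a canonical coheir $p\supseteq\tp(b/M)$. Note that $\varphi(x,b)$ does not divide along $p$. We construct canonical $q$-chained trees $U_h$ indexed by $m^{\le h}$, which are $u$-configurations and on whose fans $\varphi$ is consistent.

Let $U_0=(b)$. Given $U_h$, choose a canonical coheir $Q\supseteq\tp(U_h/M)$ whose restriction to each term is $p$. Let $V_0,\dots,V_{m-1}$ be a Morley sequence in $Q$, let $e\models q|_{MV_{<m}}$, and put $U_{h+1}=[e;V_0,\dots,V_{m-1}]$. Each transversal is a Morley sequence in $p$, so $\varphi$ is consistent on it. Together with Lemma \ref{lem:closure}, this shows that $U_{h+1}$ is as required.

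Every chain of size $r$ in $U_m$, read downward, has the same type over $M$ as $b_{<r}$. Thus $U_m$ contradicts the choice of $m$.
\end{proof}

Next we replace coheir independence by Kim-independence. The use of a tree of pairs is adapted from the zig-zag lemma of \cite[Section 6]{KR20}.

\begin{lem}\label{lem:pair}
Suppose $c\equiv_Mb$ and $c\ind^K_Mb$. If $\varphi(x,b)$ does not Kim-divide over $M$, then neither does $\varphi(x,c)\wedge\varphi(x,b)$.
\end{lem}
\begin{proof}
Let $\theta(x,yz)=\varphi(x,y)\wedge\varphi(x,z)$. Fix a coheir $q\supseteq\tp(b/M)$, and let $t\in S(M)$ be the type of a Morley sequence in $q$ of length $2$. By Proposition \ref{prop:chain}, $\theta(x,e)$ does not Kim-divide over $M$ for $e\models t$. By Lemma \ref{lem:spread}, $\theta$ is therefore consistent on every $u$-configuration in $t$.

Suppose $\theta(x,cb)$ Kim-divides over $M$. Take $m$ from Lemma \ref{lem:canonical tree}, with $\theta$ in the role of both formulas, $d=cb$, and $r=2$. We construct canonical trees $E_h=(c_\eta b_\eta)_{\eta\in m^{\le h}}$ of realizations of $t$ such that:
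\begin{itemize}
\item[(a)] $(b_\eta)_\eta$ is a $u$-configuration in $\tp(b/M)$;
\item[(b)] $c_\eta b_\nu\equiv_Mcb$ whenever $\eta$ is a proper initial segment of $\nu$;
\item[(c)] $\theta$ is consistent on every fan.
\end{itemize}
Let $E_0$ be any realization of $t$. Given $E_h$, let $V_0,\dots,V_{m-1}$ be a Morley sequence in a canonical coheir extending $\tp(E_h/M)$. By Lemma \ref{lem:closure}, every transversal is a $u$-configuration in $t$, so $\theta$ is consistent on it. By the same lemma and (a), the second components of all the nodes of $V_0,\dots,V_{m-1}$ form a $u$-configuration $W$ in $\tp(b/M)$.

Apply Lemma \ref{lem:spread} to $c\ind^K_Mb$ and $W$. After an automorphism over $M$, we obtain $c'$ such that $c'w\equiv_Mcb$ for every term $w$ of $W$. Choose $b'\models q|_{Mc'V_{<m}}$. Since $c'\equiv_Mb$, we have $c'b'\models t$. So $E_{h+1}=[c'b';V_0,\dots,V_{m-1}]$ satisfies (a), (b) and (c).

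If $\eta$ is a proper initial segment of $\nu$, then $\theta(x,c_\eta b_\eta)\wedge\theta(x,c_\nu b_\nu)$ implies $\theta(x,c_\eta b_\nu)$. By (b) and (c), $E_m$ contradicts the choice of $m$.
\end{proof}

\begin{cor}\label{cor:spread}
If $a\ind^K_Mb$ and $U$ is a $K$-configuration in $\tp(b/M)$, then there is $U'\equiv_MU$ such that $a\ind^K_MU'$ and every term of $U'$ realizes $\tp(b/Ma)$. In particular, if $\varphi(x,b)$ does not Kim-divide over $M$, then $\varphi$ is consistent on every $K$-configuration in $\tp(b/M)$.
\end{cor}
\begin{proof}
We argue by induction as in Lemma \ref{lem:spread}. Suppose $U_1\equiv_MU_0$ and $U_1\ind^K_MU_0$. By the induction hypothesis, we may assume that $a\ind^K_MU_0$ and that every term of $U_0$ realizes $\tp(b/Ma)$. Put $p(x,U_0)=\tp(a/MU_0)$. By Lemma \ref{lem:pair}, $p(x,U_0)\cup p(x,U_1)$ has a realization $a'$ with $a'\ind^K_MU_0U_1$. Move $a'$ to $a$ over $M$.
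\end{proof}

\begin{lem}\label{lem:over N}
Suppose $M\prec N$ and $N\ind^K_MU$. Let $V_0,\dots,V_{n-1}$ be a Morley sequence over $N$ in a coheir over $N$ extending $\tp(U/N)$. If $U$ is a $K$-configuration in a type over $M$, then so is $V_0\cdots V_{n-1}$.
\end{lem}
\begin{proof}
For each $i$ we have $V_{>i}\ind^u_NV_i$ and $N\ind^K_MV_i$. So every formula in $\tp(V_{>i}/MV_i)$ is satisfied by a tuple from $N$, and hence does not Kim-divide over $M$. Thus $V_{>i}\ind^K_MV_i$. By Lemma \ref{lem:closure} and downward induction on $i$, each $V_{\geq i}$ is a $K$-configuration.
\end{proof}

\begin{thm}\label{thm:transitivity}
Suppose that $T$ is NFTP, $M\prec N$, and $N\ind^K_Mb$.
\begin{itemize}
\item[(i)] For $\varphi(x,y)\in\L(M)$, the formula $\varphi(x,b)$ Kim-divides over $M$ if and only if it Kim-divides over $N$.
\item[(ii)] If $a\ind^K_Nb$, then $aN\ind^K_Mb$.
\end{itemize}
\end{thm}
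\begin{proof}
(i) Suppose $\varphi(x,b)$ does not Kim-divide over $M$. By Lemma \ref{lem:over N}, every finite coheir Morley sequence over $N$ in $\tp(b/N)$ is a $K$-configuration in $\tp(b/M)$. By Corollary \ref{cor:spread}, $\varphi$ is consistent on it. Hence $\varphi(x,b)$ does not Kim-divide over $N$.

Now suppose that $\varphi(x,b)$ Kim-divides over $M$ but not over $N$. Take $n$ and $U$ from Lemma \ref{lem:transversal} with $*=K$. By Corollary \ref{cor:spread}, after replacing $U$ by a conjugate over $M$, we may assume that $N\ind^K_MU$ and that every term of $U$ realizes $\tp(b/N)$. Let $V_0,\dots,V_{n-1}$ be a Morley sequence over $N$ in a coheir over $N$ extending $\tp(U/N)$.

By Lemma \ref{lem:over N}, $V_0\cdots V_{n-1}$ is a $K$-configuration in $\tp(b/M)$. So $\varphi$ is inconsistent on some transversal $(t_i)_{i<n}$. However, each $t_i$ realizes $\tp(b/N)$, and $t_i\ind^u_Nt_{<i}$. Hence $(t_i)_{i<n}$ is a $K$-configuration in $\tp(b/N)$ by Lemma \ref{lem:closure}. Applying Corollary \ref{cor:spread} over $N$, we see that $\varphi$ is consistent on it. This is a contradiction.

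(ii) Suppose $\models\varphi(a,c,b)$, where $c\in N$ and $\varphi(x,z,y)\in\L(M)$. If $\varphi(x,z,b)$ Kim-divides over $M$, then it Kim-divides over $N$ by (i). Then $\varphi(x,c,b)$ Kim-divides over $N$ as well, contrary to $a\ind^K_Nb$.
\end{proof}

We will also need the New Kim's Lemma of Kruckman and Ramsey \cite{KrR24}.

\begin{cor}\label{cor:NKL}
Suppose that $T$ is NFTP. If $\varphi(x,b)$ Kim-divides over $M$, then it divides along every $\ind^K$-strict $M$-invariant type $p\supseteq\tp(b/M)$.
\end{cor}
\begin{proof}
Take $n$ and $U$ from Lemma \ref{lem:transversal} with $*=K$, and let $V_0=U$. Given $V_{<i}$, let $b'\models p|_{MV_{<i}}$, so that $V_{<i}\ind^K_Mb'$. By Corollary \ref{cor:spread}, there is $V_i\equiv_MU$ such that $V_{<i}\ind^K_MV_i$ and every term of $V_i$ realizes $p|_{MV_{<i}}$. By Lemma \ref{lem:closure}, $V_0\cdots V_{n-1}$ is a $K$-configuration. So $\varphi$ is inconsistent on some transversal, and every transversal is a Morley sequence in $p$.
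\end{proof}

\section{A Kim--Pillay theorem for NFTP theories}

In this section we prove a converse to the results above. Two more axioms are needed. The second plays the role of local character, and is modeled on the bounded weight of NTP$_2$ theories \cite{Che14}.

\begin{dfn}\label{def:strict}
Let $\ind$ be a pre-independence relation.
\begin{itemize}
\item[(i)] Strict existence: Every type over a model $M$ extends to an $\ind$-strict coheir over $M$.
\item[(ii)] Bounded weight: If $(b_i)_{i<\kappa}$ is a Morley sequence in an $\ind$-strict coheir over $M$, and $\kappa$ is a cardinal greater than $|T|+|M|+|a|+|b_0|$, then $a\ind_Mb_i$ for some $i<\kappa$.
\end{itemize}
\end{dfn}

The next lemma extracts two models from an indiscernible tree. Over the smaller one, the tree is a $u$-configuration. Over the larger one, its fans are described by an heir-coheir. The way the heir-coheir is obtained from saturation is standard; see for example the introduction of \cite{Han23}.

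\begin{lem}\label{lem:two models}
Let $T$ be any theory and let $(a_\eta)_{\eta\in\treo}$ be a strongly indiscernible tree of finite tuples. Then there are models $M\prec N$, a tree $(b_\eta)_\eta\equiv(a_\eta)_\eta$ which is strongly indiscernible over $N$, and an heir-coheir $q\supseteq\tp(b_\emptyset/N)$ over $N$, such that:
\begin{itemize}
\item[(i)] $N\ind^u_Mb_\emptyset$;
\item[(ii)] $b_X\ind^u_Mb_\eta$ for every $\eta$ and every finite $X\subseteq\{\nu:\nu\lex\eta\}$;
\item[(iii)] if $\varphi(x,y)\in\L$ is consistent on the fans of $(a_\eta)_\eta$, then $\varphi(x,b_\emptyset)$ does not divide along $q$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\lambda=2^{|T|}$. We construct a continuous elementary chain $(N_\alpha)_{\alpha<\lambda^+}$ of models of size at most $\lambda$, and trees $\bb^\alpha=(b^\alpha_\eta)_\eta$ strongly indiscernible over $N_\alpha$, such that $\bb^0\equiv(a_\eta)_\eta$ and $\bb^\beta\equiv_{N_\alpha}\bb^\alpha$ for $\alpha<\beta$. We also require that $N_{\alpha+1}$ is $\aleph_1$-saturated and contains $\bb^\alpha$, and that:
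\begin{itemize}
\item[($\dagger$)] if an $\L(N_{\alpha+1})$-formula holds of $b^{\alpha+1}_{\bar\eta}$, then for infinitely many $i$ it holds of $b^\alpha_{\la i\ra\coc\bar\nu}$ for some $\bar\nu\sim_0\bar\eta$.
\end{itemize}
Choose $N_0$ arbitrarily and obtain $\bb^0$ from Fact \ref{fact:modeling}. At limit stages, take the union of the models and realize the union of the types. At a successor stage, first choose $N_{\alpha+1}$, which is possible as $\lambda^{\aleph_0}=\lambda$. Realize the limit of the types $\tp((b^\alpha_{\la i\ra\coc\eta})_\eta/N_{\alpha+1})$ along a non-principal ultrafilter on $\omega$, and apply Fact \ref{fact:modeling} over $N_{\alpha+1}$ to the result. This gives $\bb^{\alpha+1}$ satisfying ($\dagger$). Since $\la i\ra\coc\bar\nu\sim_0\bar\nu$, it follows that $\bb^{\alpha+1}\equiv_{N_\alpha}\bb^\alpha$.

Let $\bb=(b_\eta)_\eta$ realize $\bigcup_\alpha\tp(\bb^\alpha/N_\alpha)$. Then ($\dagger$) holds for every $\alpha$ with $\bb$ in place of $\bb^{\alpha+1}$. As $\lambda^+$ is regular, there is a limit ordinal $\delta<\lambda^+$ such that every $\L(N_\delta b_\emptyset)$-formula satisfied in $\bigcup_\alpha N_\alpha$ is satisfied in $N_\delta$. Put $M=N_\delta$ and $N=N_{\delta+1}$. Then (i) holds.

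We prove (ii) by induction on the length of $\eta$. If $\eta=\emptyset$, then $X$ is empty. Let $\eta=\la j\ra\coc\eta'$. Write $X=X_0\cup\la j\ra\coc X_1$, where the nodes of $X_0$ are the root or lie in the first $j$ cones at the root, and the nodes of $X_1$ come before $\eta'$. Suppose
\[\models\psi(b_{X_0},b_{\la j\ra\coc X_1},b_\eta),\]
where $\psi\in\L(N_\alpha)$ and $\alpha<\delta$. The same formula holds in $\bb^\alpha$. By strong indiscernibility of $\bb^\alpha$ over $N_\alpha$, we have $\models\psi(b^\alpha_{X_0},b^\alpha_{\la i\ra\coc\bar\nu})$ for all $i\geq j$ and all $\bar\nu\sim_0(X_1,\eta')$. Applying ($\dagger$) to $\neg\psi$, we conclude that
\[\models\psi(b^\alpha_{X_0},b_{X_1},b_{\eta'}).\]
Here $b^\alpha_{X_0}$ lies in $M$. By the induction hypothesis, there is $m\in M$ with $\models\psi(b^\alpha_{X_0},m,b_{\eta'})$. Since $b_{\eta'}\equiv_Mb_\eta$, we may replace $b_{\eta'}$ by $b_\eta$. This proves (ii).

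By ($\dagger$), there is an ultrafilter on $\treo$ containing $\{\nu:\ \models\psi(b^\delta_\nu)\}$ for every $\psi\in\tp(b_\emptyset/N)$, and $\{\nu\neq\emptyset:\nu(0)>j\}$ for every $j$. Let $q$ be the global average type of $\bb^\delta$ along this ultrafilter. It is a coheir over $N$ extending $\tp(b_\emptyset/N)$. Suppose $\psi(y,c,d)\in q$, with $c,d$ finite and $d\in N$. By $\aleph_1$-saturation there is $c'\in N$ with $c'\equiv_{\bb^\delta d}c$, and then $\psi(y,c',d)\in q$. Thus $q$ is an heir-coheir over $N$.

Finally, suppose $\varphi$ is inconsistent on a Morley sequence $e_0,\dots,e_r$ in $q$ over $N$. Using the definition of $q$, replace $e_r,e_{r-1},\dots,e_0$ in turn by elements of $\bb^\delta$, each in a new cone at the root, while keeping the inconsistency. The result is a fan on which $\varphi$ is inconsistent. This proves (iii).
\end{proof}

\begin{thm}\label{thm:KP}
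The following are equivalent.
\begin{itemize}
\item[(i)] $T$ is NFTP.
\item[(ii)] $T$ is NCTP, and $\ind^K$ satisfies the chain condition and left transitivity.
\item[(iii)] There is a pre-independence relation $\ind$ which is weaker than $\ind^u$ (that is, $a\ind^u_Mb$ implies $a\ind_Mb$) and satisfies monotonicity, the chain condition, left transitivity, strict existence, and bounded weight.
\end{itemize}
Moreover, any relation as in (iii) is equal to $\ind^K$ over models.
\end{thm}
\begin{proof}
Assume (i). Then (ii) follows from Propositions \ref{prop:NCTP} and \ref{prop:chain} and Theorem \ref{thm:transitivity}. For (iii), take $\ind=\ind^K$. Strict existence is Fact \ref{fact:NCTP}(ii). If bounded weight fails for $a$ and $(b_i)_{i<\kappa}$, then by the pigeonhole principle there is one $\varphi(x,y)\in\L(M)$ such that, for infinitely many $i$, the formula $\varphi(x,b_i)$ Kim-divides over $M$ and is satisfied by $a$. This contradicts Corollary \ref{cor:NKL}.

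Now assume (ii) or (iii), and in the first case put $\ind=\ind^K$. Let $\varphi(x,y)$ be consistent on the fans of a strongly indiscernible tree. Take $M$, $N$, $(b_\eta)_\eta$ and $q$ from Lemma \ref{lem:two models}, and write $b=b_\emptyset$. Then $\varphi(x,b)$ does not divide along $q$.

We claim that there is $a$ with $\models\varphi(a,b)$ and $a\ind_Nb$. Under (ii), $\varphi(x,b)$ does not Kim-fork over $N$ by Fact \ref{fact:NCTP}(i) and (iii), and the claim follows. Under (iii), $q$ is $\ind$-strict because $\ind^u$ implies $\ind$. Take a sufficiently long Morley sequence $(e_i)_{i<\kappa}$ in $q$ over $N$, and a realization $a'$ of $\{\varphi(x,e_i)\}_{i<\kappa}$. By bounded weight, $a'\ind_Ne_i$ for some $i$. Moving $e_i$ to $b$ over $N$ proves the claim.

Since $N\ind^u_Mb$, we have $N\ind_Mb$. Left transitivity and monotonicity now give $a\ind_Mb$. List any finite set of nodes in lexicographic order. By Lemma \ref{lem:two models}(ii) and Lemma \ref{lem:closure}, the corresponding parameters form a $u$-configuration in $\tp(b/M)$. By Lemma \ref{lem:spread}, $\varphi$ is consistent on it. So $\varphi$ is consistent on the whole tree, and (i) holds.

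It remains to identify a relation $\ind$ as in (iii). We now know that $T$ is NFTP. If $a\ind_Mb$, then by the chain condition no formula in $\tp(a/Mb)$ coheir-divides over $M$. So $a\ind^K_Mb$. Conversely, suppose $a\ind^K_Mb$. By strict existence, choose a sufficiently long Morley sequence $(b_i)_{i<\kappa}$ in an $\ind$-strict coheir extending $\tp(b/M)$. As $\tp(a/Mb)$ does not Kim-divide, there is $a'$ with $a'b_i\equiv_Mab$ for all $i$. Bounded weight gives $a'\ind_Mb_i$ for some $i$, and hence $a\ind_Mb$.
\end{proof}

\begin{cor}\label{cor:square}
All NTP$_2$ theories and all NSOP$_1$ theories are NFTP. A theory is NTP$_2$ if and only if it has a relation as in Theorem \ref{thm:KP}(iii) satisfying base monotonicity, and it is NSOP$_1$ if and only if it has such a relation satisfying symmetry.
\end{cor}
\begin{proof}
By Fact \ref{fact:classical}, both kinds of theories satisfy condition (ii) of Theorem \ref{thm:KP}. Also, $\ind^K$ satisfies base monotonicity in the first case and symmetry in the second. Conversely, suppose $T$ has a relation as in Theorem \ref{thm:KP}(iii). Then $T$ is NFTP and the relation is $\ind^K$. If it is symmetric, then $T$ is NSOP$_1$ by Fact \ref{fact:classical}(iii).

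Suppose instead that it satisfies base monotonicity, and let $\varphi(x,b)$ divide over $M$. In a Skolemization of $T$, choose an $M$-indiscernible sequence $I+J$ in $\tp_{\L}(b/M)$ witnessing this, where $I$ has order type $\omega$ and $J$ has the reverse order type. Read from right to left, $J$ is a coheir Morley sequence over the Skolem hull of $MI$. After an automorphism over $M$, we get $N\succ M$ over which $\varphi(x,b)$ Kim-divides.

If $\varphi(x,b)$ did not Kim-divide over $M$, it would have a realization $a$ with $a\ind^K_MNb$. Base monotonicity would give $a\ind^K_Nb$, which is impossible. So dividing implies Kim-dividing over models. Since $\ind^f$-strict types are $\ind^K$-strict, Corollary \ref{cor:NKL} and Fact \ref{fact:classical}(ii) show that $T$ is NTP$_2$.
\end{proof}

\section{Some remarks on NFTP and NCTP}

We finish by locating NFTP among the known classes. First we show that it is larger than the union of NTP$_2$ and NSOP$_1$.

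Let $\mathcal K$ be a Fra\"iss\'e class with strong amalgamation in a finite relational language, and let $T_{\mathcal K}$ be the theory of its limit. Consider the finite structures with a sort of objects and a sort of parameters, in which each parameter determines a structure from $\mathcal K$ on the objects. They form a Fra\"iss\'e class \cite[Section 6]{CR16}. The theory $T^{\rm pfc}_{\mathcal K}$ of its limit is $\omega$-categorical and eliminates quantifiers.

\begin{prop}\label{prop:pfc}
If $T_{\mathcal K}$ is NFTP, then so is $T^{\rm pfc}_{\mathcal K}$. In particular, the theory of parametrized dense linear orders, which has both TP$_2$ and the strict order property \cite{KrR24}, is NFTP.
\end{prop}
\begin{proof}
Let $\varphi(x,y)$ be consistent on the fans of a strongly indiscernible tree $(b_\eta)_\eta$. By $\omega$-categoricity and the pigeonhole principle, we may assume that $\varphi$ isolates a complete type. Let $S$ be a finite set of nodes. We show that $\varphi$ is consistent on $S$.

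Suppose that a coordinate of $b_\eta$ equals the $l$-th coordinate of $b_\nu$ for some $\nu\neq\eta$. By strong indiscernibility, the $l$-th coordinate takes the same value at two distinct nodes, and hence it is constant on the tree. Let $B$ be the set of values of the constant coordinates, and let $B_\eta$ be the set of the other entries of $b_\eta$. These sets are pairwise disjoint. As $\varphi$ is consistent on fans, it does not identify a coordinate of $x$ with an element of $B_\eta$.

Let $A$ be a set of new points standing for those coordinates of $x$ that $\varphi$ places outside $B$. Put $B_S=B\cup\bigcup_{\eta\in S}B_\eta$. For each parameter $c\in A\cup B_S$, we need a structure from $\mathcal K$ on the objects of $A\cup B_S$ that respects $B_S$ and each $\varphi(x,b_\eta)$.
\begin{itemize}
\item If $c\in B$, then the objects of the tree form a strongly indiscernible tree in the model of $T_{\mathcal K}$ determined by $c$. Apply NFTP of $T_{\mathcal K}$ to the part of $\varphi$ concerning $c$.
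\item If $c\in B_\eta$, strongly amalgamate the structures prescribed on $A\cup B\cup B_\eta$ and on $B_S$ over $B\cup B_\eta$.
\item If $c\in A$, strongly amalgamate the structures prescribed on the sets $A\cup B\cup B_\eta$, for $\eta\in S$, over $A\cup B$.
\end{itemize}
The resulting finite structure embeds into $\M$ over $B_S$, so $\varphi$ is consistent on $S$.
\end{proof}

Now we turn to the counterexample. Recall that a {\it meet-tree} is a meet-semilattice in which the predecessors of each element are linearly ordered. The limit of the class of finite meet-trees is the dense meet-tree. Its theory DMT eliminates quantifiers and is NIP \cite{Sim15}.

For $v$ in a meet-tree, define an equivalence relation by
\[u\sim_vu'\iff u\wedge u'>v,\text{ or neither $u$ nor $u'$ is greater than $v$}.\]
The classes other than that of $v$ are the {\it open cones} at $v$. Each element of the subtree generated by a set $S$ is a meet of two elements of $S$. Hence:
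\begin{itemize}
\item[($\ddagger$)] every $\sim_v$-class that meets the subtree generated by $S$ meets $S\cup\{v\}$.
\end{itemize}

\begin{dfn}
Let $T_0$ be the theory with sorts $P,X,C$ and functions $\pi:X\to P$ and $g:X\times P\to C$ which says that $(P,\le,\wedge)$ is a meet-tree and that
\[u\sim_{\pi(x)}u'\ \Longrightarrow\ g(x,u)=g(x,u').\]
Thus each $x\in X$ is attached to a node, and it colors the open cones at that node.
\end{dfn}

The finite models of $T_0$ have the amalgamation property. Indeed, given $A\subseteq B,B'$, embed $P(B)$ and $P(B')$ into the countable dense meet-tree over $P(A)$. For $v\in P(A)$, the open cones at $v$ that miss $P(A)$ can be permuted by automorphisms fixing everything else. So we may assume that none of them meets both $P(B)$ and $P(B')$. Take the subtree they generate, and the disjoint unions over $A$ in the sorts $X$ and $C$. The two functions $g$ are then compatible, and we extend them arbitrarily to the remaining classes.

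Since $T_0$ is also uniformly locally finite, its finite models have a Fra\"iss\'e limit. The theory $T^\star$ of this limit is $\omega$-categorical and is the model completion of $T_0$. It eliminates quantifiers, and its sort $P$ is a model of DMT.

\begin{prop}\label{prop:example NCTP}
$T^\star$ is NCTP.
\end{prop}
\begin{proof}
We verify the condition in Fact \ref{fact:NCTP}(iii). Let $p$ be an heir-coheir and $q$ a coheir over $M$, both extending $\tp(b/M)$. Suppose $\varphi(x,b)$ does not divide along $p$. Then there are $a\models\varphi(x,b)$ and an $Ma$-indiscernible Morley sequence $(\hat b_i)_{i<\omega}$ in $p$ with $\hat b_0=b$. Let $(b_i)_{i<\omega}$ be a Morley sequence in $q$.

Let $A$, $B$, $B_i$, $D$ and $B^*$ be the substructures generated over $M$ by $a$, $b$, $b_i$, $ab$ and $(b_i)_{i<\omega}$, respectively. For $e\in B$, write $e_i$ and $\hat e_i$ for its images under the isomorphisms over $M$ sending $b$ to $b_i$ and to $\hat b_i$. By finite satisfiability, the $B_i$ are pairwise disjoint over $M$, and the $\hat e_i$ are pairwise distinct unless $e\in M$. By indiscernibility, $A\cap B=M$.

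We will construct $D^*\models T_0$ containing $B^*$, and embeddings $f_i:D\to D^*$ which agree on $A$ and satisfy $f_i(e)=e_i$ for $e\in B$. By quantifier elimination, this shows that $\{\varphi(x,b_i)\}_{i<\omega}$ is consistent.

\smallskip
\noindent{\it The sorts.} In the language of trees, the trees corresponding to $P(B)$ along $(\hat b_i)_i$ form a Morley sequence in an heir-coheir over $P(M)$, and this sequence is indiscernible over $P(A)$. By Fact \ref{fact:classical}(i) and (ii), the DMT-type of $P(A)$ over $P(B)$ does not fork over $P(M)$. Since DMT is NIP, it extends to a global $P(M)$-invariant DMT-type $r$ \cite{Sim15}. Let $P'$ realize $r$ over $P(B^*)$, and let $P(D^*)$ be the tree generated by $P'\cup P(B^*)$.

The tree $P(D)$ is generated by $P(A)\cup P(B)$. By invariance of $r$, there are embeddings $f_i:P(D)\to P(D^*)$ sending $P(A)$ to $P'$ and $u$ to $u_i$ for $u\in P(B)$. Moreover, $(P(B_i))_i$ is indiscernible over $P'$ in the language of trees. Put
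\[X(D^*)=X(B^*)\sqcup(X(D)\setminus B),\qquad C(D^*)=C(B^*)\sqcup(C(D)\setminus B).\]
On these two sorts, let $f_i(e)=e_i$ for $e\in B$ and $f_i(e)=e$ otherwise. The maps $f_i$ are injective and agree on $A$. For $x\in X(D)\setminus B\subseteq A$, define $\pi(x)$ in $D^*$ to be the image of $\pi(x)$ under any $f_i$.

\smallskip
\noindent{\it The function $g$.} Some values of $g$ are prescribed by $B^*$, and some by the requirements $g(f_ix,f_iu)=f_i(g(x,u))$. It suffices to check that two prescribed values $g(x^*,w)$ and $g(x^*,w')$ agree whenever $w\sim_vw'$, where $v=\pi(x^*)$. The remaining classes can then be colored arbitrarily. There is no conflict between two prescriptions from the same source, and the prescriptions of $B^*$ and $f_i$ coincide on $B_i$. By ($\ddagger$), we need only consider prescriptions of $f_i$ with $u\in P(A)\cup P(B)$.

\smallskip
\noindent{\it Case 1: $x^*\in B_i\setminus M$ for some $i$.} The only sources are $B^*$ and $f_i$. Suppose $f_iu\sim_vw$ with $w\in P(B^*)$. If this class meets $P(B_i)$, then the two values agree. If not, then $u\in P(A)$, and the class is an open cone at $v\in P(B_i)$ that misses $P(B_i)$. By quantifier elimination in DMT, $w$ has a conjugate $w'$ over $P(B_i)$ in a different open cone at $v$. The type $r$ says that the variable corresponding to $u$ lies in the cone of $w$. By invariance, it also says that this variable lies in the cone of $w'$, which is impossible.

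\smallskip
\noindent{\it Case 2: $x^*$ is the image of some $x\in X(A)$.} If $B^*$ prescribes values for $x^*$, then $x\in M$, and by ($\ddagger$) each such value is also prescribed on the same class by some $f_i$. So suppose $f_iu\sim_vf_ju'$ with $i<j$. If $u$ or $u'$ lies in $P(A)$, then its prescription is common to $f_i$ and $f_j$, and there is no conflict.

Assume $u,u'\in P(B)$, so $u_i\sim_vu'_j$. Since $v\in P'$, indiscernibility gives $u_0\sim_vu_2'$, $u_1\sim_vu_2'$ and $u_0\sim_vu_1'$. Hence $u_0\sim_vu_1\sim_vu_1'$. Therefore $u\sim_{\pi(x)}u'$ in $D$, and $g(x,u)=g(x,u')$. Call this element $c$. We need $f_ic=f_jc$, which holds unless $c\in B\setminus M$.

Suppose $c\in B\setminus M$. Then the elements $g(x,\hat u_k)=\hat c_k$ are pairwise distinct. By indiscernibility, the $\hat u_k$ lie in pairwise distinct open cones at $\pi(x)$. Thus $\pi(x)=\hat u_0\wedge\hat u_1=\hat u_2\wedge\hat u_3$. As $\hat b_2\hat b_3\ind^u_M\hat b_0\hat b_1$, it follows that $\pi(x)\in M$, and so $v=\pi(x)$. Now $u_0\sim_vu_1$ and $u_1\ind^u_Mu_0$ give $m\in P(M)$ with $u_0\sim_vm$. Then $\hat u_k\sim_vm$ for all $k$, a contradiction.
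\end{proof}

\begin{thm}\label{thm:counterexample}
There is an $\omega$-categorical NCTP theory with models $M\prec N$ and tuples $a,b$ such that $N\ind^u_Mb$ and $a\ind^K_Nb$, but $\tp(a/Mb)$ Kim-divides over $M$.
\end{thm}
\begin{proof}
We work in $T^\star$. Identify $\treo$ with a subtree of $P$, and choose distinct elements $c_\eta\in C$. By quantifier elimination, the tree $a_\eta=(\eta,c_\eta)$ is strongly indiscernible. Let
\[\varphi(x,yz):=\ \pi(x)<y\ \text{ and }\ g(x,y)=z.\]
If the nodes of a fan lie in distinct cones at $\nu$, then there is $x$ with $\pi(x)=\nu$ that gives these cones the required colors. So $\varphi$ is consistent on every fan. Two comparable nodes above $\pi(x)$ lie in the same open cone, so $\varphi$ is inconsistent on every chain of size $2$. In particular, $T^\star$ has FTP.

Take $M$, $N$, $(b_\eta)_\eta$ and $q$ from Lemma \ref{lem:two models}, and put $b=b_\emptyset$. Then $N\ind^u_Mb$, and $\varphi(x,b)$ does not divide along the heir-coheir $q$ over $N$. By Proposition \ref{prop:example NCTP} and Fact \ref{fact:NCTP}, there is $a\models\varphi(x,b)$ with $a\ind^K_Nb$. On the other hand, $b\equiv_Mb_{\la0\ra}$ and $b\ind^u_Mb_{\la0\ra}$, while $\varphi(x,b)\wedge\varphi(x,b_{\la0\ra})$ is inconsistent. Thus $\varphi(x,b)$ Kim-divides over $M$.
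\end{proof}

So NFTP is a proper subclass of NCTP, and we have
\[
\text{NTP}_2\cup\text{NSOP}_1\ \subsetneq\ \text{NFTP}\ \subsetneq\ \text{NCTP}\ \subseteq\ \text{NATP}.
\]
We have not determined how NFTP compares with NBTP, although both classes satisfy the New Kim's Lemma.

\begin{question}
Is every NFTP theory NBTP? Is $T^\star$ NBTP?
\end{question}

In $T^\star$, the inconsistency required by FTP already appears on chains. We do not know whether this can always be arranged.

\begin{question}
If $T$ has FTP, are there $k<\omega$, a formula, and a tree such that the formula is consistent on all fans and inconsistent on all chains of size $k$?
\end{question}

\begin{thebibliography}{BYC14}

\bibitem[AK24]{AK24} J. Ahn and J. Kim, {\it SOP$_1$, SOP$_2$, and antichain tree property}, Ann. Pure Appl. Logic 175 (2024).

\bibitem[BYC14]{BYC14} I. Ben Yaacov and A. Chernikov, {\it An independence theorem for NTP$_2$ theories}, J. Symb. Log. 79 (2014), 135--153.

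\bibitem[Che14]{Che14} A. Chernikov, {\it Theories without the tree property of the second kind}, Ann. Pure Appl. Logic 165 (2014), 695--723.

\bibitem[CK12]{CK12} A. Chernikov and I. Kaplan, {\it Forking and dividing in NTP$_2$ theories}, J. Symb. Log. 77 (2012), 1--20.

\bibitem[CR16]{CR16} A. Chernikov and N. Ramsey, {\it On model-theoretic tree properties}, J. Math. Log. 16 (2016).

\bibitem[Han23]{Han23} J. E. Hanson, {\it Bi-invariant types, reliably invariant types, and the comb tree property}, arXiv:2306.08239.

\bibitem[KK11]{KK11} B. Kim and H.-J. Kim, {\it Notions around tree property 1}, Ann. Pure Appl. Logic 162 (2011), 698--709.

\bibitem[KL22]{KL22} J. Kim and H. Lee, {\it Some remarks on Kim-dividing in NATP theories}, arXiv:2211.04213.

\bibitem[KP97]{KP97} B. Kim and A. Pillay, {\it Simple theories}, Ann. Pure Appl. Logic 88 (1997), 149--164.

\bibitem[KR20]{KR20} I. Kaplan and N. Ramsey, {\it On Kim-independence}, J. Eur. Math. Soc. 22 (2020), 1423--1474.

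\bibitem[KR21]{KR21} I. Kaplan and N. Ramsey, {\it Transitivity of Kim-independence}, Adv. Math. 379 (2021).

\bibitem[KRS24]{KRS24} I. Kaplan, N. Ramsey and P. Simon, {\it Generic stability independence and treeless theories}, Forum Math. Sigma 12 (2024).

\bibitem[KrR24]{KrR24} A. Kruckman and N. Ramsey, {\it A New Kim's Lemma}, Model Theory 3 (2024); arXiv:2309.02718.

\bibitem[MG25]{MG25} A. Miguel-G\'omez, {\it Abstract independence relations in neostability theory}, arXiv:2511.07333.

\bibitem[Mut22]{Mut22} S. Mutchnik, {\it On NSOP$_2$ theories}, arXiv:2206.08512.

\bibitem[Sim15]{Sim15} P. Simon, {\it A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem[TT12]{TT12} K. Takeuchi and A. Tsuboi, {\it On the existence of indiscernible trees}, Ann. Pure Appl. Logic 163 (2012), 1891--1902.

\end{thebibliography}

\end{document}
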